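# The sharp Hadamard–Perron theorem for sequences of $C^{1+\alpha}$ maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Climenhaga and Pesin showed that effective hyperbolicity is sufficient for the images of an admissible manifold to return to uniform size and curvature. We replace it by a necessary and sufficient condition on the same data. In fact we compute the guaranteed size at every time up to a constant factor, and the guaranteed curvature up to a factor $1+\varepsilon$. We deduce their theorem under a strictly weaker averaged hypothesis, which is optimal among hypotheses on the distribution of the rates. We also obtain an optimal version with no invariant complement and no angle condition.

## 1. Known results and what is new

Climenhaga and Pesin [CP] consider $C^{1+\alpha}$ local diffeomorphisms $f_k$ of $\mathbb R^d$ that fix $0$, with a $Df_k(0)$-invariant splitting $E_k^u\oplus E_k^s$ of angle at least $\theta_k$. The derivative multiplies lengths by at least $e^{\lambda_k^u}$ on $E_k^u$ and by at most $e^{\lambda_k^s}$ on $E_k^s$, where $|\lambda_k^{u}|,|\lambda_k^{s}|\le L$. Nonlinearity is measured by numbers $\beta_k\ge\max(1,|Df_k|_\alpha)/\sin\theta_{k+1}$ with $\beta_{k+1}\le e^L\beta_k$. Here $|\cdot|_\alpha$ is the Hölder seminorm. Their effective rate is
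$$\lambda_k^e=\lambda_k^u-\tfrac1\alpha\max(0,\lambda_k^s-\lambda_k^u).$$
When $\beta_k$ exceeds a threshold $\bar\beta$, it is replaced by its minimum with $\frac1\alpha\log(\beta_{k-1}/\beta_k)$.

Their main result, Theorem A, assumes $\chi^e:=\liminf\frac1n\sum_{k<n}\lambda_k^e>\chi>0$. It gives a set of times, of lower density at least $(\chi^e-\chi)/(L-\chi)$, at which the angle is bounded below and the images of admissible manifolds have uniform size, curvature and backward contraction. If the splitting is also asymptotically dominated, any two images approach each other exponentially. This theorem underlies the construction of SRB measures in [CDP].

I know of no later weakening of its hypothesis in this generality. Other sufficient conditions for invariant manifolds were obtained by Holland–Luzzatto [HL], Bento–Silva [BS] and Ben Ovadia [BO] under summability assumptions, by Crovisier–Pujals [CrP] and Crovisier–Lyubich–Pujals–Yang [CLPY] for pinched orbits on surfaces, and by Cao–Mi–Zou [CMZ] for continuous splittings.

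The new results are as follows.

* **Matching bounds** for size and curvature at every time, with no hyperbolicity assumption (Theorems 1 and 2). These give a necessary and sufficient condition (Corollary 3).
* **Theorem A under a strictly weaker hypothesis**, with convergence that needs no domination, and a version without a splitting (Theorem 4).
* **Optimality** of the new averaged hypotheses (Theorem 5).
* **An unstable manifold theorem**, which also weakens the pinching condition of [CrP] (Section 7).

Throughout, sharpness refers to the worst case over all maps with given data. A particular sequence of maps may behave better.

We use Hadamard's graph transform, with a Hölder curvature recursion and Pliss times as in [ABV, CP, Pl]. In [CP] the graphs have small slope at every step. Here the intermediate graphs may be arbitrarily steep. The sum $J_n$ below measures the cost of this, and a planar example shows that every term in our estimate is needed.

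## 2. Statements

### Setting

Fix $\alpha\in(0,1]$ and $L,\eta>0$. Put
$$q=1+\alpha,\qquad p=q^2-1=\alpha(1+q).$$
The *data* are numbers $\lambda_k^u,\lambda_k^s\in[-L,L]$, $\beta_k\ge1$ and $c_k\in[0,e^L]$. Write
$$a_k=e^{\lambda_k^u},\qquad b_k=e^{\lambda_k^s},\qquad \mu_k=q\lambda_k^u-\lambda_k^s,\qquad u_{k,n}=\prod_{k\le j<n}a_j^{-1}.$$

Let $E_k,F_k$ be Banach spaces, and give $E_k\times F_k$ the norm $|(v,w)|=|v|+|w|$. A *system* with these data is a sequence of $C^1$ maps
$$f_k(v,w)=\big(A_kv+C_kw+g_k(v,w),\ B_kw+h_k(v,w)\big)$$
from $\Omega_k=\{x\in E_k\times F_k:\beta_k|x|^\alpha<\eta\}$ to $E_{k+1}\times F_{k+1}$ such that:

* $A_k,B_k,C_k$ are bounded linear maps, $A_k$ is invertible, $\|A_k^{-1}\|\le a_k^{-1}$, $\|B_k\|\le b_k$ and $\|C_k\|\le c_k$;
* $g_k,h_k,Dg_k,Dh_k$ vanish at $0$, and $|Dg_k|_\alpha,|Dh_k|_\alpha\le\beta_k$.

There are two main examples.

**With a splitting.** The maps of [CP], defined on a fixed ball, form a system with $c_k=0$ and the same $\lambda_k^u,\lambda_k^s,\beta_k$. Indeed, the projections onto $E^u_{k+1}$ and $E^s_{k+1}$ have norm at most $1/\sin\theta_{k+1}$, and the Euclidean norm is at most $|\cdot|$.

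**Without a splitting.** Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a compact manifold and $E$ any subspace of a tangent space. In exponential charts take $E_k=Df^kE$ and $F_k=E_k^\perp$, as [CrP] do on surfaces. This gives a system with constant $\beta_k$, where $b_k$ is the norm of the map induced on the quotient by $E_k$. No angles appear.

Let $\mathcal C_k(r,\kappa)$ be the set of $C^1$ maps $\psi:\{v\in E_k:|v|<r\}\to F_k$ with $\psi(0)=0$, $D\psi(0)=0$ and $|D\psi|_\alpha\le\kappa$. We call $r$ the size and $\kappa$ the curvature bound, and write $\|\psi\|$ for the supremum norm.

### The size and the curvature

Given an initial curvature bound $\kappa>0$, define
$$K_0=\kappa,\qquad K_{k+1}=a_k^{-q}(b_kK_k+\beta_k)=e^{-\mu_k}K_k+a_k^{-q}\beta_k,$$
$$I_n=\sum_{k<n}(\beta_k+c_kK_k)\,u_{k,n}^\alpha,\qquad J_n=\sum_{k<n}\beta_kK_k^q\,u_{k,n}^p,$$
$$R_n=\min\big(I_n^{-1/\alpha},J_n^{-1/p}\big),\qquad Q_n=I_n+J_n+K_n.$$

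**Theorem 1.** For each $\varepsilon\in(0,1]$ there is $\delta=\delta(\alpha,L,\eta,\varepsilon)>0$ with the following property. Let $n\ge1$ and $0<r\le\delta R_n$. There are radii $r_k\in[ru_{k,n},(1+\varepsilon)ru_{k,n}]$, with $r_n=r$, such that for every system and every $\psi_0\in\mathcal C_0(r_0,\kappa)$ the graph transform
$$\operatorname{graph}\psi_{k+1}=f_k(\operatorname{graph}\psi_k)\cap\{|v|<r_{k+1}\}\tag{1}$$
defines maps $\psi_k\in\mathcal C_k(r_k,(1+\varepsilon)K_k)$ for $k\le n$.

Each point of $\operatorname{graph}\psi_n$ has a unique backward orbit $x_k=(v_k,w_k)$ in these graphs. Two such orbits satisfy
$$|v_k-v_k'|\le(1+\varepsilon)u_{k,n}|v_n-v_n'|.\tag{2}$$
For two initial maps $\psi_0,\phi_0\in\mathcal C_0(r_0,\kappa)$,
$$\|\psi_n-\phi_n\|\le(1+\varepsilon)\,b_0\cdots b_{n-1}\|\psi_0-\phi_0\|.\tag{3}$$

**Theorem 2.** Let $\zeta(s)=\max(s,0)^q/q$. For any data, the maps of $\mathbb R^2$
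$$f_k(v,w)=\big(a_kv-c_kw-\beta_k\zeta(v)-\beta_k\zeta(w),\ \ b_kw+\beta_k\zeta(v)\big)\tag{4}$$
form a system with these data. If $\eta<e^{-3L}/4$, each is a diffeomorphism of $\Omega_k$ onto its image.

Suppose that the image of the whole curve $w=\kappa\zeta(v)$ under $f_{n-1}\circ\dots\circ f_0$ contains the graph of an element of $\mathcal C_n(r,\kappa')$. Then
$$r\le(8e^L/\alpha)^{1/\alpha}R_n\qquad\text{and}\qquad\kappa'\ge K_n.$$

For $\alpha=1$ the same proof works with $\zeta(s)=s^2/2$. So the bounds are sharp even for quadratic polynomial maps.

**Corollary 3.** Fix the data, $\kappa>0$, and a set $\Gamma$ of positive integers. The following are equivalent.

1. For every $\rho>0$ there are $r,\kappa'>0$ such that, for every system, every $\psi_0\in\mathcal C_0(\rho,\kappa)$ and every $n\in\Gamma$, the $n$th image of $\operatorname{graph}\psi_0$ contains the graph of an element of $\mathcal C_n(r,\kappa')$.
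2. $\sup_{n\in\Gamma}Q_n<\infty$.

### The optimal form of effective hyperbolicity

Put
$$t_*=\frac qp=\frac1\alpha\cdot\frac{1+\alpha}{2+\alpha}<\frac1\alpha .$$
Call $t$ *allowed* if either $t\ge1/\alpha$, or $t\ge t_*$ and all $c_k=0$. Fix an allowed $t$, a threshold $\bar\beta\ge1$ and a rate $\chi>0$. Set $T=\max(t,1/\alpha)$ and $\beta_{-1}=\bar\beta$, and define
$$\ell_k=\begin{cases}\min(\lambda_k^u,\ t\mu_k)&\text{if }\beta_k\le\bar\beta,\\ \min\big(\lambda_k^u,\ T\mu_k,\ T\log(\beta_{k-1}/\beta_k)\big)&\text{if }\beta_k>\bar\beta,\end{cases}$$
$$M_n=\max_{0\le m\le n}\sum_{m\le k<n}(\chi-\ell_k),\qquad\Gamma=\{n\ge1:M_n=0\}.$$
For $t=1/\alpha$ we have $\ell_k=\lambda_k^e$, and $\Gamma$ is the set of effective hyperbolic times of [CP].

**Theorem 4.** For each $\varepsilon>0$ there are $\kappa_*,\gamma_*>0$, depending only on $\alpha,L,\eta,t,\bar\beta,\chi,\varepsilon$, with the following property. Let $\kappa\ge\kappa_*$ and $\kappa\bar r^\alpha\le\gamma_*$. For every system, each $\psi_0\in\mathcal C_0(\bar r,\kappa)$ has graph transforms
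$$\psi_n\in\mathcal C_n(\bar re^{-M_n},\kappa e^{M_n/t}),\qquad \operatorname{graph}\psi_{n+1}\subset f_n(\operatorname{graph}\psi_n).$$
In particular $\psi_n\in\mathcal C_n(\bar r,\kappa)$ for $n\in\Gamma$. For all $n\ge1$:

1. Backward orbits of points of $\operatorname{graph}\psi_n$, as in Theorem 1, satisfy $|x_k-x_k'|\le(1+\varepsilon)e^{M_n-(n-k)\chi}|v_n-v_n'|$.
2. For two initial maps, $\|\psi_n-\phi_n\|\le\bar r\exp(-qM_n-\sum_{k<n}\mu_k)\le\bar re^{-n\chi/T}$.
3. $\beta_{n-1}\le\bar\beta e^{\alpha M_n}$.

If $\chi_t:=\liminf\frac1n\sum_{k<n}\ell_k>\chi$, then $\Gamma$ has lower density at least $(\chi_t-\chi)/(L-\chi)$.

In the setting of [CP], this gives the conclusions of Theorem A for every $t\ge t_*$, whereas [CP] treats $t=1/\alpha$. To see this, let $n\in\Gamma$. Item 3 gives $\sin\theta_n\ge1/\bar\beta$. Since $\psi_n$ has slope at most $\gamma_*$, item 1 gives Euclidean expansion by $e^{(n-k)\bar\chi}$ for any prescribed $\bar\chi<\chi$, once $\varepsilon$ and $\gamma_*$ are small. Item 2 needs no domination. It also improves the rate in [CP], because
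$$\sum_{k<n}\mu_k\ge\sum_{k<n}(\lambda_k^u-\lambda_k^s)+\alpha\chi n.$$

For a Borel probability measure $\nu$ on $[-L,L]^2$, put
$$\Phi_\nu(t)=\int\min\big(\lambda^u,\ t(q\lambda^u-\lambda^s)\big)\,d\nu(\lambda^u,\lambda^s).$$

**Theorem 5.** Let $(c,\tau)$ be $(0,t_*)$ or $(1,1/\alpha)$. Consider data with $c_k\equiv c$, with $\sup\beta_k<\infty$, and with $(\lambda_k^u,\lambda_k^s)$ equidistributed for $\nu$.

1. If $\Phi_\nu(t)>0$ for some $t\ge\tau$, then for all such data $Q_n$ is bounded on a set of positive lower density.
2. Otherwise there are such data with $\beta_k\equiv1$ and $Q_n\to\infty$. The curve in Theorem 2 then attains any given size and curvature bound only finitely often.

**Example.** Let $\alpha=1$ and $c=0$. Suppose the rates equal $(1,-1)$ with frequency $s$ and $(-1,1)$ otherwise. Then $\Phi_\nu(t)=s-3t(1-s)$ for $t\ge t_*=2/3$. Effective hyperbolicity in [CP] requires $s>3/4$. The exact condition is $s>2/3$.

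## 3. Proof of Theorem 1

We first treat a single map and drop the index $k$. Put $\Lambda=7e^{2L}$.

**Lemma.** Given $r,\kappa>0$, let $\gamma=\kappa r^\alpha$ and $\hat\beta=\beta(1+\gamma)^\alpha(1+2\gamma)$. Suppose that
$$(c\kappa+\hat\beta)r^\alpha\le a\xi,\qquad \xi\le\min(1/2,\eta e^{-L}).\tag{5}$$
Put $\bar a=a(1-\xi)$. Then the graph transform $\psi\mapsto\bar\psi$ is a well-defined map
$$\mathcal C(r,\kappa)\to\mathcal C\Big(\bar ar,\ \frac{1+\Lambda\xi}{(1-\xi)^3}\,a^{-q}(b\kappa+\beta)\Big),$$
with Lipschitz constant at most $b(1+\Lambda\xi)$ in the supremum norm. On $\operatorname{graph}\psi$, the map $f$ multiplies distances between $v$-coordinates by at least $\bar a$.

Note that the slope bound $\gamma$ need not be small.

*Proof.* Put $\omega=\beta((1+\gamma)r)^\alpha$, so that $\omega(1+2\gamma)=\hat\beta r^\alpha\le a\xi\le\eta$. The open ball of radius $(1+\gamma)r$ therefore lies in $\Omega$. It contains $\operatorname{graph}\psi$, and on it $\|Dg\|,\|Dh\|\le\omega$.

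The map $\Psi(v)=(v,\psi(v))$ is $(1+\gamma)$-Lipschitz and $|D\Psi|_\alpha\le\kappa$. By the chain rule,
$$|D(g\circ\Psi)|_\alpha,\ |D(h\circ\Psi)|_\alpha\le\beta(1+\gamma)^q+\omega\kappa=\hat\beta.$$
Write $f\circ\Psi=(P,S)$. Then $DP(0)=A$, $DS(0)=0$, and
$$|DP|_\alpha\le c\kappa+\hat\beta,\qquad|DS|_\alpha\le b\kappa+\hat\beta.$$

*The image is a graph.* By (5), $\|DP-A\|\le a\xi$. Hence $|P(v)-P(v')|\ge\bar a|v-v'|$, and $DP(v)$ is invertible with $\|DP(v)^{-1}\|\le1/\bar a$. For $|\bar v|<\bar ar$, the map $v\mapsto v+A^{-1}(\bar v-P(v))$ is a contraction of the closed ball of radius $|\bar v|/\bar a$ into itself. So $P^{-1}$ is defined and $C^1$ on the open ball of radius $\bar ar$, and $\bar\psi=S\circ P^{-1}$ there. Clearly $\bar\psi(0)=0$ and $D\bar\psi(0)=0$.

*Curvature.* We have $D\bar\psi(P(v))=DS(v)DP(v)^{-1}$. As a function of $v$, this has Hölder constant at most
$$\frac{b\kappa+\hat\beta}{\bar a}+(b\kappa+\hat\beta)r^\alpha\,\frac{c\kappa+\hat\beta}{\bar a^2}\le\frac{b\kappa+\hat\beta}{\bar a(1-\xi)}.$$
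Thus $|D\bar\psi|_\alpha\le a^{-q}(b\kappa+\hat\beta)(1-\xi)^{-3}$. Moreover,
$$\hat\beta-\beta\le3\beta\gamma(1+\gamma)^\alpha\le3\kappa\hat\beta r^\alpha\le3\kappa a\xi\le\Lambda\xi\, b\kappa.$$
This gives the stated curvature bound.

*Lipschitz constant.* Let $\psi,\phi\in\mathcal C(r,\kappa)$ and $d=\|\psi-\phi\|$. Suppose $\bar v=P_\psi(v)=P_\phi(v')$. Then
$$\bar a|v-v'|\le|P_\phi(v')-P_\psi(v')|\le(c+\omega)d.$$
Comparing both $S_\psi(v)$ and $S_\phi(v')$ with $S_\psi(v')$, we get
$$|\bar\psi(\bar v)-\bar\phi(\bar v)|\le\Big[\frac{(b\kappa+\hat\beta)r^\alpha(c+\omega)}{\bar a}+b+\omega\Big]d.$$
Now $\kappa r^\alpha(c+\omega)=c\kappa r^\alpha+\gamma\omega\le a\xi$ and $\omega\le\hat\beta r^\alpha\le a\xi$. So the bracket is at most
$$2\xi(b+c+a)+b+a\xi\le b+7e^L\xi\le b(1+\Lambda\xi).\qquad\square$$

*Proof of Theorem 1.* For $k<n$ put
$$\xi_k=512e^L\big[(\beta_k+c_kK_k)(ru_{k,n})^\alpha+\beta_kK_k^q(ru_{k,n})^p\big].$$
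Then $\sum\xi_k\le512e^L(\delta^\alpha+\delta^p)$. Let $\Pi_k=\prod_{j<k}(1+\Lambda\xi_j)(1-\xi_j)^{-3}$. Choose $\delta$ so small that this bound on the sum forces $\xi_k\le\min(1/2,\eta e^{-L})$ for all $k$, and $\Pi_n\le1+\varepsilon$. Define
$$r_k=ru_{k,n}\prod_{k\le j<n}(1-\xi_j)^{-1},\qquad\kappa_k=\Pi_kK_k.$$
The radii lie in the required intervals, and $r_{k+1}=a_k(1-\xi_k)r_k$.

We check (5) for the radius $r_k$ and any curvature bound $\kappa'\le4K_k$. Since $(1+\gamma)^\alpha(1+2\gamma)\le4(1+\gamma^q)$ and $\alpha+\alpha q=p$,
$$(c_k\kappa'+\hat\beta)r_k^\alpha\le(c_k\kappa'+4\beta_k)r_k^\alpha+4\beta_k(\kappa')^qr_k^p\le a_k\xi_k.$$
The last step uses $r_k\le2ru_{k,n}$, $q\le2$ and $p\le3$.

The lemma and the recursion for $K_k$ now show that (1) defines maps
$$G_k:\mathcal C_k(r_k,s\kappa_k)\to\mathcal C_{k+1}(r_{k+1},s\kappa_{k+1}),\qquad s=1,2.\tag{6}$$
The case $s=1$ gives the first assertion; the case $s=2$ is used in Section 7. Multiplying the one-step expansion and Lipschitz bounds gives (2) and (3). $\square$

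## 4. Proofs of Theorem 2 and Corollary 3

The function $\zeta'(s)=\max(s,0)^\alpha$ has Hölder constant $1$. Hence (4) is a system with the given data, and $\kappa\zeta\in\mathcal C_0(\rho,\kappa)$ for every $\rho$. On the convex set $\Omega_k$ we have $\|Df_k-Df_k(0)\|\le2\eta$, while $\|Df_k(0)^{-1}\|\le2e^{3L}$. This proves the diffeomorphism assertion.

Consider an orbit $(v_k,w_k)$ with $w_0=\kappa\zeta(v_0)$ and $v_n>0$. All $w_k$ are nonnegative, so $v_{k+1}\le a_kv_k$. Hence $v_k>0$ for all $k\le n$. We claim that
$$w_k\ge K_kv_k^q/q\qquad(0\le k\le n).\tag{7}$$
This holds for $k=0$. If it holds for some $k<n$, then
$$qw_{k+1}\ge(b_kK_k+\beta_k)v_k^q=K_{k+1}(a_kv_k)^q\ge K_{k+1}v_{k+1}^q.$$

Put $z_k=v_k/u_{k,n}$. Insert (7) in the first coordinate of (4), and use $u_{k+1,n}=a_ku_{k,n}$ and $q^{1+q}a_k\le8e^L$. This gives
$$0<z_{k+1}\le z_k\Big[1-\frac{(\beta_k+c_kK_k)u_{k,n}^\alpha}{8e^L}z_k^\alpha-\frac{\beta_kK_k^qu_{k,n}^p}{8e^L}z_k^p\Big].$$
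Discard one of the two negative terms and apply $(1-y)^{-s}\ge1+sy$, with $s=\alpha$ or $s=p$. We obtain
$$z_{k+1}^{-\alpha}\ge z_k^{-\alpha}+\frac{\alpha(\beta_k+c_kK_k)u_{k,n}^\alpha}{8e^L},\qquad z_{k+1}^{-p}\ge z_k^{-p}+\frac{p\beta_kK_k^qu_{k,n}^p}{8e^L}.$$
Since $z_n=v_n$, summing over $k$ yields
$$v_n^{-\alpha}\ge\frac{\alpha I_n}{8e^L},\qquad v_n^{-p}\ge\frac{pJ_n}{8e^L}.$$
As $p\ge\alpha$, the whole image curve lies in $\{v\le(8e^L/\alpha)^{1/\alpha}R_n\}$. This bounds $r$. Finally, every $\psi\in\mathcal C_n(r,\kappa')$ satisfies $|\psi(v)|\le\kappa'|v|^q/q$, so (7) forces $\kappa'\ge K_n$. This proves Theorem 2.

In Corollary 3, Theorem 2 shows that the first condition implies the second. Conversely, suppose $Q_n$ is bounded on $\Gamma$. Then on $\Gamma$ the number $R_n$ is bounded below, while $K_n$ and $u_{0,n}\le I_n^{1/\alpha}$ are bounded above. So Theorem 1 applies for all $n\in\Gamma$ with a single $r$, chosen so small that $r_0\le\rho$. $\square$

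## 5. Proof of Theorem 4

Decrease $\varepsilon$ so that $1+\varepsilon<\min(2,e^\chi,e^{\chi/T})$. Constants $C$ depend only on the parameters listed in the theorem. We have $M_{k+1}=\max(0,M_k+\chi-\ell_k)$ and $\ell_k\le\lambda_k^u$. Therefore
$$e^{M_k}u_{k,n}\le e^{M_n-(n-k)\chi}\qquad(k\le n).\tag{8}$$

**Step 1: large nonlinearity.** Put $D_0=0$. Let $D_{k+1}=0$ if $\beta_k\le\bar\beta$, and $D_{k+1}=D_k+\chi-\ell_k$ otherwise. In the second case $\beta_k\le\beta_{k-1}e^{-\ell_k/T}$. Induction gives
$$\max(\beta_{k-1},\bar\beta)\le\bar\beta e^{D_k/T},\qquad D_k\le M_k.\tag{9}$$
In particular $D_k\ge0$. Since $1/T\le\alpha$, item 3 follows.

**Step 2: curvature.** Put
$$H_k=\frac{M_k-D_k}t+\frac{D_k}T.$$
Since $T\ge t\ge t_*>1/q$, we have $D_k/T\le H_k\le M_k/t\le qM_k$. We claim that
$$H_{k+1}\ge H_k-\mu_k+\chi/T.\tag{10}$$
If $\beta_k\le\bar\beta$, then $H_{k+1}=M_{k+1}/t\ge H_k+(\chi-\ell_k)/t$, and $\ell_k\le t\mu_k$. If $\beta_k>\bar\beta$, then $M_{k+1}-D_{k+1}\ge M_k-D_k$, so $H_{k+1}\ge H_k+(\chi-\ell_k)/T$, and $\ell_k\le T\mu_k$. Both cases give (10).

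By (9) and (10),
$$K_{k+1}e^{-H_{k+1}}\le e^{-\chi/T}K_ke^{-H_k}+e^{2L}\bar\beta.$$
Thus $K_n\le(\kappa e^{-n\chi/T}+C)e^{H_n}$. For $\kappa_*\ge1$ large enough, we conclude that
$$(1+\varepsilon)K_n\le\kappa e^{H_n}\le\kappa e^{M_n/t}\qquad(n\ge1).\tag{11}$$

**Step 3: size.** We have $K_k\le e^{3L}K_{k+1}\le e^{3L}\kappa e^{H_{k+1}}$. Either $c_k=0$, or $t\ge1/\alpha$ and so $H_{k+1}\le\alpha M_{k+1}$. In both cases (9) gives
$$\beta_k+c_kK_k\le C\kappa e^{\alpha M_{k+1}}.$$
Next, $q/t\le p$ because $t\ge t_*$, and $(1+q)/T\le p$ because $T\ge1/\alpha$. Hence
$$\beta_kK_k^q\le C\kappa^q\exp\Big(\frac qt(M_{k+1}-D_{k+1})+\frac{1+q}TD_{k+1}\Big)\le C\kappa^qe^{pM_{k+1}}.$$
Use $u_{k,n}\le e^Lu_{k+1,n}$ and (8), and sum the geometric series. This gives
$$I_n\le C\kappa e^{\alpha M_n},\qquad J_n\le C\kappa^qe^{pM_n}.\tag{12}$$
Since $q/p\le1/\alpha$ and $\kappa\ge1$, we get $R_n\ge C^{-1}\kappa^{-1/\alpha}e^{-M_n}$.

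**Step 4: the graphs.** Choose $\gamma_*\le\varepsilon/16$ so small that Theorem 1, with $\varepsilon/2$ in place of $\varepsilon$, applies at every time $n\ge1$ with $r=\bar re^{-M_n}$. By (8), its initial radius is at most $\bar r$. By (11), the resulting $\psi_n$ lies in the stated class. Also by (8),
$$(1+\varepsilon)\bar re^{-M_{n+1}}u_{k,n+1}\le\bar re^{-M_n}u_{k,n}\qquad(k\le n).$$
So the radii used for the final time $n+1$ are at most those used for $n$. By (1) the corresponding graphs are nested, and hence $\operatorname{graph}\psi_{n+1}\subset f_n(\operatorname{graph}\psi_n)$.

The intermediate graph at time $k$ has slope at most $2K_k(2ru_{k,n})^\alpha$, and $K_k\le\kappa e^{qM_k}$. By (2) and (8),
$$|w_k-w_k'|\le8K_ku_{k,n}^qr^\alpha|v_n-v_n'|\le8\gamma_*e^{M_n-(n-k)\chi}|v_n-v_n'|.$$
Adding the bound for $|v_k-v_k'|$ from (2) and (8) proves item 1.

On the ball of radius $r_0$ we have $|\psi_0-\phi_0|\le2\kappa(2ru_{0,n})^q$. So (3) gives
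$$\|\psi_n-\phi_n\|\le16\kappa r^q\exp\Big(-\sum_{k<n}\mu_k\Big).$$
This implies the first inequality of item 2. The second follows by summing (10) and using $H_n\le qM_n$.

**Step 5: density.** This is Pliss's argument. Let $s_n=\sum_{k<n}(\ell_k-\chi)$, so that $M_n=\max_{m\le n}s_m-s_n$. The running maximum of $s_n$ increases only at times in $\Gamma$, and then by at most $L-\chi$. Hence $\#(\Gamma\cap[1,n])\ge s_n/(L-\chi)$. $\square$

## 6. Proof of Theorem 5

For part 1, take $\bar\beta=\sup\beta_k$ and $0<\chi<\Phi_\nu(t)=\chi_t$. By (11) and (12), $Q_n$ is bounded on $\Gamma$ when $\kappa$ is large. Since $Q_n$ increases with $\kappa$, this holds for every $\kappa$.

For part 2, assume $\Phi_\nu(t)\le0$ for all $t\ge\tau$. Regard $X=\lambda^u$ and $Y=q\lambda^u-\lambda^s$ as functions on $[-L,L]^2$.

**Step 1: splitting the measure.** The set
$$Z=\Big\{\Big(\int(1-\vartheta)X\,d\nu,\ \int\vartheta Y\,d\nu\Big):\vartheta\in L^\infty(\nu),\ 0\le\vartheta\le1\Big\}$$
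is convex, and it is compact by weak-$*$ compactness. Moreover $\min_{(x,y)\in Z}(x+ty)=\Phi_\nu(t)$.

We claim that $Z$ meets the cone $\{y\le0,\ x+\tau y\le0\}$. If not, separation gives $s_1,s_2\ge0$ with $s_1(x+\tau y)+s_2y>0$ on $Z$. By compactness we may increase $s_1$ slightly, and so assume $s_1>0$. Then $\Phi_\nu(\tau+s_2/s_1)>0$, a contradiction.

Thus $\nu=\nu'+\nu''$ for nonnegative measures such that $y=\int Y\,d\nu'$ and $x=\int X\,d\nu''$ satisfy
$$y\le0,\qquad\tau y+sx\le0\quad\text{for all }s\in[0,1].\tag{13}$$

**Step 2: arranging the rates.** Fix sequences in $[-L,L]^2$ equidistributed for the normalizations of $\nu'$ and $\nu''$. Let $U_N$ and $V_N$ be their initial words of lengths $\lfloor N|\nu'|\rfloor$ and $\lfloor N|\nu''|\rfloor$, where $|\cdot|$ is total mass. A zero measure gives the empty word. Write $X(\cdot)$ and $Y(\cdot)$ for sums over a word.

By equidistribution and (13), there are numbers $1\le e_N=o(N)$ such that
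$$Y(U)\le e_N,\qquad\tau Y(U_N)+X(V)\le e_N\tag{14}$$
for all initial subwords $U$ of $U_N$ and $V$ of $V_N$.

Choose positive integers $m_N=o(N)$ with $m_N/e_N\to\infty$. Let $W_N$ consist of $m_N$ copies of $(-L,L)$, so that $Y(W_N)\le-2Lm_N$. Take $\beta_k\equiv1$, and let the sequence of rates be
$$W_1U_1V_1\,W_2U_2V_2\cdots.$$
The $N$th block has length $N+o(N)$, and its empirical distribution tends to $\nu$. Its length is negligible compared with the total length of the preceding blocks. So the whole sequence is equidistributed for $\nu$.

**Step 3: divergence.** Let $N\ge2$, and let $i$ be the time at which $W_N$ starts. Then $K_i\ge e^{-2L}$, so
$$K_n\ge\exp\Big(-2L-\sum_{i\le j<n}\mu_j\Big)\qquad(n\ge i).$$
From the end of $W_N$ to the end of $U_N$, (14) therefore gives $K_n\ge\exp(2L(m_N-1)-e_N)$.

Let $k$ be the time at which $U_N$ ends. For $n>k$, up to the end of $V_N$, (14) gives
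$$K_k^\tau u_{k,n}\ge\exp\big(2L\tau(m_N-1)-e_N\big).$$
If $\tau=t_*$, then $J_n\ge(K_k^\tau u_{k,n})^p$. If $\tau=1/\alpha$ and $c=1$, then $I_n\ge(K_k^\tau u_{k,n})^\alpha$.

Hence the minimum of $Q_n$ from the end of $W_N$ to the end of $V_N$ tends to infinity with $N$. During $W_{N+1}$ we have $a_n<1$ and $\mu_n<0$, so $I_n$, $J_n$ and $K_n$ all increase. Therefore $Q_n\to\infty$. The last assertion follows from Theorem 2. $\square$

## 7. Unstable manifolds

For a system indexed by $k<0$, put
$$K_k=\sum_{j<k}\beta_ja_j^{-q}\exp\Big(-\sum_{j<i<k}\mu_i\Big)\qquad(k\le0).$$
Define $I_0,J_0,R_0,Q_0$ as before, summing over all $k<0$.

**Theorem 6.** Suppose $Q_0<\infty$, and let $0<r\le\delta R_0$, with $\varepsilon,\delta$ as in Theorem 1. There are radii $r_k\in[ru_{k,0},(1+\varepsilon)ru_{k,0}]$, with $r_0=r$, for which exactly one family $\psi_k\in\mathcal C_k(r_k,(1+\varepsilon)K_k)$, $k\le0$, satisfies (1). This family satisfies (2) with $n=0$.

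*Proof.* The $K_k$ are finite and obey the same recursion as before. So the definitions in Section 3 make sense with $n=0$, and (6) holds for all $k<0$.

As $m\to-\infty$, the sets $G_{k-1}\cdots G_m\,\mathcal C_m(r_m,2\kappa_m)$ decrease. Their diameters are at most
$$2b_m\cdots b_{k-1}\cdot4\kappa_mr_m^q\le64(ru_{k,0})^q\,K_m\exp\Big(-\sum_{m\le i<k}\mu_i\Big).$$
The product of the last two factors is the tail $j<m$ of the series defining $K_k$, so it tends to $0$. This proves uniqueness. It also shows that $G_{k-1}\cdots G_m(0)$ is uniformly Cauchy in $\mathcal C_k(r_k,\kappa_k)$.

This space is complete. Indeed, for two of its elements and $0<s<r_k-|v|$, Taylor's formula gives
$$\|D\psi(v)-D\phi(v)\|\le2\|\psi-\phi\|/s+2\kappa_ks^\alpha,$$
so the derivatives of a Cauchy sequence converge locally uniformly. The limits $\psi_k$ satisfy (1) by continuity of $G_k$, and (2) follows from the lemma. $\square$

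**Corollary 7.** Let $f$ be a $C^{1+\alpha}$ surface diffeomorphism, let the forward orbit of $x$ stay in a fixed compact set, and let $E$ be a tangent line at $x$. Put $m_j=\|Df^j|_E\|$ and $d_j=m_j^2/|\det Df^j(x)|$. Suppose that
$$\Sigma:=\sum_{0\le j\le i}m_i^\alpha\,d_i/d_j<\infty.$$
Then $x$ has a $C^{1+\alpha}$ stable curve tangent to $E$, of size $C^{-1}\Sigma^{-1/\alpha}$, on which $\operatorname{dist}(f^jy,f^jz)\le Cm_j\operatorname{dist}(y,z)$ for all $j\ge0$. The constant $C$ depends only on $f$ and the compact set.

*Proof.* Write $f^{-1}$ in exponential charts along the orbit, with $E_{-j}=Df^jE$ and $F_{-j}=E_{-j}^\perp$. Use the exact rates and a constant $\beta_k=\beta$. Then $u_{-j,0}=m_j$, and for $i\ge j$,
$$\exp\Big(-\sum_{-i\le l<-j}\mu_l\Big)=\frac{d_i}{d_j}\Big(\frac{m_i}{m_j}\Big)^\alpha.$$
Hence $\sum_{j\ge0}(1+K_{-j})m_j^\alpha\le C\Sigma$. It follows that $m_j\to0$, that $K_0+I_0\le C\Sigma$, and that
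$$J_0=\beta\sum_{j\ge1}m_j^\alpha(K_{-j}m_j^\alpha)^q\le C\Sigma^{1+q}.$$
Theorem 6 thus applies with $r=C^{-1}\Sigma^{-1/\alpha}$. The slopes are at most $2K_{-j}(2rm_j)^\alpha$, which is uniformly bounded, so (2) gives the distance estimate. $\square$

For comparison, Theorem 5 of [CrP] and the remark following it give a stable curve of uniform size when, for constants in $(0,1)$,
$$\tilde\sigma^j\le m_j\le\sigma^j,\qquad\tilde\rho^j\le d_j\le\rho^j,\qquad\frac{\tilde\sigma\tilde\rho}{\sigma\rho}>\sigma^\alpha.$$
Corollary 7 needs no lower bound on $m_j$, and only the weaker inequality $\tilde\rho/\rho>\sigma^\alpha$, because $\Sigma\le\sum_i(i+1)(\sigma^\alpha\rho/\tilde\rho)^i$.
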